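\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{The largest critical radius of a torus in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest radius of a tube without self-overlap about an $n$-dimensional torus in a Euclidean unit ball of unrestricted dimension.
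A curvature theorem of Petrunin bounds this radius by $\sqrt{(n+2)/(3n)}$.
We prove that this bound is the supremum for every $n$ except $n=3$, where it is not.
For $n=2$, for $n\equiv1\pmod 3$, and for all large $n$, the bound is attained by direct sums of Kronecker products.
Self-overlap is excluded by sliding along the fibers of an excursion set, a device used by Lu and Kuriki for chi-square processes.
Moreover, every closed manifold of dimension $n\ge5$ comes arbitrarily close to the same radius.
This determines the optimum for all such manifolds that carry no metric of positive scalar curvature.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a closed connected smooth $n$-manifold, and let $f$ be a smooth embedding of $X$ into the closed unit ball $\B^N\subset\R^N$.
The critical radius $\tau(f)$ is the largest $\tau$ such that every point at distance less than $\tau$ from $f(X)$ has a unique nearest point in $f(X)$.
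It is also called the reach or the normal injectivity radius, and it marks the range in which the tube formula of Hotelling \cite{Hotelling} and Weyl \cite{Weyl} is exact.
Our object is
\[
 \tau^*(X)=\sup\{\tau(f)\mid f:X\to\B^N,\ N\ge1\},
\]
above all when $X$ is the torus $\T^n$. Throughout, we write
\[
 \tau_n=\sqrt{\frac{n+2}{3n}}.
\]

The problem of maximizing the critical radius of a torus goes back to Gromov \cite{Gromov18}, who considered it in spheres of prescribed dimension.
His model was the Clifford torus in $\S^{2n-1}$, for which $\tau=1/\sqrt n$.
A tube can overlap itself for two reasons:
\begin{itemize}
\item[(i)] the manifold bends too sharply, or
\item[(ii)] two intrinsically distant parts of it come close together.
\end{itemize}
The first is measured by the maximal normal curvature $\kappa(f)$, the largest curvature in $\R^N$ of a geodesic of the induced metric. Always $\tau(f)\le1/\kappa(f)$.

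For tori of large codimension, (i) is understood.
Gromov \cite{Gromov22} constructed flat tori with $\kappa=1/\tau_n$, and Petrunin \cite{Petrunin} proved that no torus has smaller $\kappa$.
Hence $\tau^*(\T^n)\le\tau_n$.
Yakovlev \cite{Yakovlev} described the tori with $\kappa=1/\tau_n$, and Chodosh and Li \cite{Chodosh-Li} and Chow and Wan \cite{Chow-Wan} found the least curvature of some other manifolds.
These results do not control (ii).
Gromov's tori, for instance, are selected by a condition on fourth moments, which does not prevent them from almost touching themselves.

Results covering both (i) and (ii) concern particular embeddings, such as Segre and Segre--Veronese manifolds (\cite{Breiding-Eggleston}, \cite{Kuriki-Takemura}) and embeddings by spherical harmonics (\cite{Feng-Adler}).
The closest general result is due to Feng, Yao and Adler \cite{Feng-Yao-Adler}.
They embedded any closed manifold by all Laplace eigenfunctions below a given frequency, and showed that the critical radius tends to a limit depending only on $n$.
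Their limiting correlation function is the Fourier transform of the uniform distribution on a ball.
Its normal curvature is $1/\tau_{n+2}$, so their limit is at most $\tau_{n+2}<\tau_n$.
To our knowledge, it has remained open whether $\tau^*(\T^n)=\tau_n$ for any $n\ge3$.

We decide this question in every dimension: equality holds if and only if $n\ne3$.
Our starting point is the work of Lu and Kuriki \cite{Lu-Kuriki} on simultaneous confidence bands.
They represented a chi-square process on the manifold of Kronecker products $h\otimes\psi(x)$.
Since the field is linear in $h$, each fiber of an excursion set is a spherical cap, and can be contracted to its center.
They used this to compute an Euler characteristic.
We apply the same contraction to every factor of a sum of Kronecker products.
It shows that a certain excursion set is connected, and this is exactly the condition that rules out (ii).
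General manifolds and the exceptional dimension need further arguments: a localized random wave for the former, and scalar curvature together with lattice reduction for the latter.

Note that we do not treat a fixed ambient dimension $N$.
For $\T^3$ we prove a strict inequality and a nearby lower bound, but do not find the exact value.
For finitely many $n\ge5$ we find the supremum without deciding whether it is attained.

The remaining sections are arranged as follows.
Section \ref{sec:fields} describes immersions through correlation functions.
Section \ref{sec:prelim} relates the critical radius to excursion sets.
Section \ref{sec:main} states the results and gives the contraction argument.
The longer proofs are collected in the Appendix.

\section{Random fields as submanifolds of a sphere}
\label{sec:fields}

A map $f:X\to\S^{N-1}$ defines the Gaussian field $\xi^\top f(x)$, where $\xi$ is standard normal in $\R^N$.
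Its correlation function $K(x,y)=f(x)^\top f(y)$ determines $f$ up to congruence, and $\Vert f(x)-f(y)\Vert^2=2-2K(x,y)$.
Kronecker products of maps multiply correlation functions, and weighted direct sums average them.

Let $\omega$ be a symmetric random vector in $\R^n$ with finitely many values and nonsingular covariance. Define
\begin{equation}
\label{G}
 G(z)=\Bigl(\sqrt{\Pr(\omega=w)}\,e^{\ii w^\top z}\Bigr)_w,\qquad k(z)=\E[\cos\omega^\top z],
\end{equation}
where $G(z)$ is regarded as a real unit vector.
Then $G(x)^\top G(y)=k(x-y)$, and the directional derivatives satisfy $\Vert\partial_v^jG\Vert^2=\E[(\omega^\top v)^{2j}]$.
The induced metric is translation invariant, so straight lines are geodesics.
The squared normal curvature in the direction $v$ is therefore
\begin{equation}
\label{kurtosis}
 \E[(\omega^\top v)^4]\big/\bigl(\E[(\omega^\top v)^2]\bigr)^2 .
\end{equation}
The set $\{z\mid k(z)=1\}$ is the group of periods of $G$.
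When it is a lattice, $G$ embeds the quotient torus.

We use two building blocks. Each has a map $\phi$, a correlation function $c$, and a constant value $\rho$ of (\ref{kurtosis}).

\begin{example}
The \emph{circle} has $\phi(\theta)=(\cos\theta,\sin\theta)^\top$, $c(\theta)=\cos\theta$, and $\rho=1$.
The local extreme values of $c$ are $1$ and $-1$.
\end{example}

\begin{example}
The \emph{hexagonal torus} has
\[
 c(\alpha,\beta)=\tfrac13\{\cos\alpha+\cos\beta+\cos(\alpha+\beta)\}.
\]
Here $\rho=3/2$, because $u^4+v^4+(u+v)^4=\frac12\{u^2+v^2+(u+v)^2\}^2$.
The critical points of $c$ are the origin, the two minima $\pm(2\pi/3,2\pi/3)$, and the three nondegenerate saddles $(\pi,0)$, $(0,\pi)$, $(\pi,\pi)$.
The local extreme values of $c$ are thus $1$ and $-1/2$.
\end{example}

\section{Preliminaries on the critical radius}
\label{sec:prelim}

Let $M=f(X)$ be embedded. By Federer \cite[Theorems 4.8 and 4.18]{Federer}, the nearest-point map $\Pi$ is continuous on the open tube of radius $\tau(f)$, and
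\begin{equation}
\label{Federer}
 \tau(f)=\inf_{u,v\in M,\ u\ne v}\frac{\Vert u-v\Vert^2}{2\,\dist(u-v,T_vM)}.
\end{equation}
If $M\subset\S^{N-1}$, then $\tau(f)=\sin\theta_{\mathrm c}$, where $\theta_{\mathrm c}$ is the spherical critical radius of \cite{Lu-Kuriki}.

Now let $f$ be an immersion with $\kappa(f)\le1/\tau$, and let $\gamma$ be the image of a unit-speed geodesic.
We have $\gamma'(s)^\top\gamma'(t/2)\ge\cos\{(s-t/2)/\tau\}$ for $0\le s\le t\le\pi\tau$.
Integration gives Schur's inequality
\begin{equation}
\label{Schur}
 \Vert\gamma(t)-\gamma(0)\Vert\ge2\tau\sin\frac{t}{2\tau},\qquad 0\le t\le\pi\tau .
\end{equation}
The same argument applies to any curve of curvature at most $1/\tau$ in a Hilbert space.

The next proposition is a form of the known dichotomy between curvature and bottlenecks (\cite{Aamari}, \cite{Boissonnat}). We include a proof.

\begin{proposition}
\label{prop:criterion}
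Let $f:X\to\R^N$ be an immersion with induced distance $d$, let $\tau>0$, and put $A_x=\{y\in X\mid\Vert f(y)-f(x)\Vert<2\tau\}$. The following are equivalent.
\begin{itemize}
\item[(a)] $f$ is an embedding with $\tau(f)\ge\tau$.
\item[(b)] $\kappa(f)\le1/\tau$, and every $A_x$ is connected.
\item[(c)] $\kappa(f)\le1/\tau$, and $\Vert f(y)-f(x)\Vert\ge2\tau$ whenever $d(x,y)\ge\pi\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
Rescale so that $\tau=1$.

Assume (a). Letting $u\to v$ along a geodesic in (\ref{Federer}) gives $\kappa(f)\le1$.
If $y\in A_x$, each point $z$ of the segment from $f(x)$ to $f(y)$ is at distance less than $1$ from $M$, and
\[
 \Vert\Pi(z)-f(x)\Vert\le\Vert z-f(y)\Vert+\Vert z-f(x)\Vert<2.
\]
The projected segment thus joins $x$ to $y$ in $A_x$, proving (b).

Assume (b). By (\ref{Schur}), $A_x$ has no point with $d(x,y)=\pi$. Being connected, it lies in $\{d(x,\cdot)<\pi\}$. This is (c).

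Assume (c). By (\ref{Schur}), $f$ is injective.
The ratio in (\ref{Federer}) is at least $1$ when $\Vert u-v\Vert\ge2$.
Otherwise $v=\gamma(0)$ and $u=\gamma(t)$ for a geodesic with $t<\pi$.
For a unit normal $\nu$ at $v$, put $w(s)=\frac12(\Vert\gamma(s)-v-\nu\Vert^2-1)$.
Then $w(0)=w'(0)=0$ and $w''\ge1-\sqrt{1+2w}\ge-w$. Hence
\[
 w(t)=\int_0^t\sin(t-s)\{w''(s)+w(s)\}\,\dd s\ge0,
\]
that is, $2\nu^\top(u-v)\le\Vert u-v\Vert^2$. Now (\ref{Federer}) gives (a).
\end{proof}

For a map into the sphere, $A_x$ is the excursion set $\{y\mid K(x,y)>1-2\tau^2\}$.

Our upper bounds rest on the following theorem.
It is stated for tori in \cite{Petrunin}, but the proof uses only the absence of positive scalar curvature, as recorded in \cite[Section 1.1]{Chodosh-Li}.

\begin{proposition}[Petrunin \cite{Petrunin}]
\label{prop:Petrunin}
If $X$ has no metric of positive scalar curvature, and in particular if $X=\T^n$, then every immersion $f:X\to\B^N$ has $\kappa(f)\ge1/\tau_n$. Consequently $\tau^*(X)\le\tau_n$.
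\end{proposition}

\section{Main results}
\label{sec:main}

\begin{theorem}
\label{thm:main}
$\tau^*(\T^n)=\sqrt{(n+2)/(3n)}$ if and only if $n\ne3$.
\end{theorem}

This follows from Proposition \ref{prop:Petrunin} and the next three theorems, which are proved in the Appendix.

\begin{theorem}
\label{thm:attained}
If $n=2$, or $n\equiv1\pmod3$, or $n$ is sufficiently large, then $\T^n$ has an embedding $f$ into a unit sphere with $\tau(f)=\tau_n$.
\end{theorem}

\begin{theorem}
\label{thm:general}
Let $X$ be any closed connected manifold of dimension $n\ge5$.
For every $\tau<\tau_n$, there is an embedding $f$ of $X$ into a unit sphere with $\tau(f)\ge\tau$.
In particular, $\tau^*(X)=\tau_n$ if $X$ has no metric of positive scalar curvature.
\end{theorem}

\begin{theorem}
\label{thm:three}
$\sqrt{6/11}\le\tau^*(\T^3)<\sqrt{5/9}=\tau_3$.
\end{theorem}

We now give the construction behind Theorem \ref{thm:attained}.
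Take blocks $b=1,\ldots,B$, each a circle or a hexagonal torus, with data $\phi_b$, $c_b$, $\rho_b$.
For a random subset $S\subset\{1,\ldots,B\}$, define on the product of the blocks
\begin{equation}
\label{F}
 F(z)=\bigoplus_{s}\sqrt{\Pr(S=s)}\,\bigotimes_{b\in s}\phi_b(z_b).
\end{equation}
Weighted sums of Kronecker products, and the curvature calculation below, were used for products of spheres by Chodosh and Li \cite{Chodosh-Li}.
The correlation function of $F$ is
\[
 k(z)=P\bigl(c_1(z_1),\ldots,c_B(z_B)\bigr),\qquad P(c)=\E\Bigl[\prod_{b\in S}c_b\Bigr].
\]
Call $c$ a \emph{vertex} if $c_b\in\{1,-1\}$ for each circle and $c_b\in\{1,-1/2\}$ for each hexagonal torus.

\begin{proposition}
\label{prop:Kronecker}
Suppose that, for some $p>0$,
\begin{equation}
\label{inclusion}
 \Pr(b\in S)=\rho_bp,\qquad \Pr(b,b'\in S)=\tfrac13\rho_b\rho_{b'}p\quad(b\ne b'),
\end{equation}
and that at each vertex either $P=1$ or $P\le1-2p$.
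Then the image of $F$ is an embedded torus of dimension equal to that of the product, with critical radius $\sqrt p$.
\end{proposition}

\begin{proof}
Up to congruence, $F$ is the map (\ref{G}) with $\omega^\top v=\sum_{b\in S}\omega_b^\top v_b$.
Here the $\omega_b$ are the frequencies of the blocks, independent of each other and of $S$.
Put $u_b=\E[(\omega_b^\top v_b)^2]$ and $U=\sum_b\rho_bu_b$. By (\ref{inclusion}), $\E[(\omega^\top v)^2]=pU$ and
\[
 \E[(\omega^\top v)^4]=\sum_b\rho_bp\cdot\rho_bu_b^2+3\sum_{b\ne b'}\tfrac13\rho_b\rho_{b'}p\,u_bu_{b'}=pU^2.
\]
Thus $F$ is an immersion with $\kappa(F)=1/\sqrt p$.
Its periods form a finite subgroup $\Lambda=\{k=1\}$ of the product, and $F$ descends to the quotient torus.

Let $W$ be a connected component of the excursion set $\{k>1-2p\}$.
The points of $W$ at which $k|_W$ is largest form a nonempty compact set.
Among them, choose $z$ maximizing $\sum_bc_b(z_b)$.

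Fix $b$, and consider the fiber through $z$ along which only $z_b$ varies.
On this fiber $k=\lambda c_b+\mu$ for constants $\lambda$ and $\mu$.
If $\lambda\ne0$, then $z_b$ is a local extremum of $c_b$, because $z$ is a local maximum of $k$.
If $\lambda=0$, nearby points of the fiber also maximize $k|_W$, so $z_b$ is a local maximum of $c_b$ by the second choice.
Hence $(c_b(z_b))_b$ is a vertex. Since $k(z)>1-2p$, the assumption forces $k(z)=1$.

Every component therefore meets $\Lambda$, and the excursion set is connected in the quotient.
All the sets $A_x$ with $\tau=\sqrt p$ are its translates.
Proposition \ref{prop:criterion} shows that the critical radius is at least $\sqrt p$, and it cannot exceed $1/\kappa(F)=\sqrt p$.
\end{proof}

\begin{remark}
Theorem \ref{thm:general} fails for $n=2,3$.
There $\tau_n>1/\sqrt2$, and the compactness argument in Appendix \ref{app:three} shows that only finitely many manifolds have $\tau^*(X)\ge\tau_n$.
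In dimension four we treat only the torus.
\end{remark}

\subsubsection*{A numerical example}

Take four circles, and let $S$ be a uniformly chosen pair. Then (\ref{inclusion}) holds with $p=1/2$, and
\[
 F=\frac1{\sqrt6}\bigoplus_{a<b}\phi(\theta_a)\otimes\phi(\theta_b)\in\S^{23},\qquad P(c)=\frac16\sum_{a<b}c_ac_b .
\]
At a vertex with $0,1,2,3,4$ negative entries, $P$ equals $1,0,-1/3,0,1$, respectively.
The image is thus a four-dimensional torus with critical radius $1/\sqrt2=\tau_4$, or $\theta_{\mathrm c}=\pi/4$.
The table compares the optimum with the two families mentioned in Section \ref{sec:intro}.

\begin{center}
\begin{tabular}{lcccccc}
\hline
$n$ & 2 & 3 & 4 & 5 & 7 & $\infty$\\
\hline
Clifford torus & 0.707 & 0.577 & 0.500 & 0.447 & 0.378 & 0\\
Eigenfunctions, at most & 0.707 & 0.683 & 0.667 & 0.655 & 0.638 & 0.577\\
$\tau^*(\T^n)$ & 0.816 & 0.738--0.746 & 0.707 & 0.683 & 0.655 & 0.577\\
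\hline
\end{tabular}
\end{center}

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Theorem \ref{thm:attained}}

Put $p=\tau_n^2$.
For $n=1$ and $n=2$, apply Proposition \ref{prop:Kronecker} to a single circle and a single hexagonal torus, with $S=\{1\}$.
The case $n=4$ is the numerical example.

For the other cases we need a bound on Krawtchouk polynomials.
Let $\K^C_a(j)$ be the mean of $(-1)^{|A\cap J|}$, where $J$ is a fixed $j$-subset and $A$ a uniform $a$-subset of a set of size $C$.
The following is known (see \cite{Brouwer}); we recall the short proof.

\begin{lemma}
\label{lem:Kraw}
If $0\le a<C/2$ and $1\le j\le C-1$, then $|\K^C_a(j)|\le\K^C_a(1)=1-2a/C$.
\end{lemma}

\begin{proof}
Since $\K^C_a(C-j)=(-1)^a\K^C_a(j)$, we may assume $2\le j\le C/2$ and $a\ge1$.
If $C=2a+1$, the three-term recurrence reads
\[
 (C-j)\K^C_a(j+1)=\K^C_a(j)-j\K^C_a(j-1).
\]
It gives $\K^C_a(2)=-1/C=-\K^C_a(1)$, and then propagates the bound $1/C$ as long as $j+1\le C-j$.
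If $C\ge2a+2$, condition on whether $A$ contains a given element outside $J$:
\[
 \K^C_a(j)=(1-a/C)\K^{C-1}_a(j)+(a/C)\K^{C-1}_{a-1}(j).
\]
By induction on $C$, each term is bounded in absolute value by its value at $j=1$.
\end{proof}

\subsubsection*{The random subset}

Take $Q$ hexagonal tori and $C=n-2Q$ circles.
Let $h\in\{0,\ldots,Q\}$ be a random integer with $h\equiv n+2\pmod3$ and
\begin{equation}
\label{moments}
 \E[h]=\tfrac32pQ,\qquad \E[h^2]=\tfrac34pQ(Q+1).
\end{equation}
Put $a=(n+2-4h)/3$, and suppose that $0\le a<C/2$ always.
Given $h$, let $S$ consist of $h$ hexagonal tori and $a$ circles, chosen uniformly and independently.
Using $n+2=3np$, we find
\begin{align*}
 \E[a]&=pC, & \E[h(h-1)]&=\tfrac34pQ(Q-1),\\
 \E[ah]&=\tfrac12pQC, & \E[a(a-1)]&=\tfrac13pC(C-1).
\end{align*}
Together with (\ref{moments}), these are the conditions (\ref{inclusion}).

Consider a vertex with $j$ entries $-1$ and $i$ entries $-1/2$. There
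\[
 P=\E[\K^C_a(j)\,\Theta_h(i)],
\]
where $\Theta_h(i)$ is the mean of $(-1/2)^{|A\cap I|}$ for a fixed $i$-subset $I$ and a uniform $h$-subset $A$ of the hexagonal blocks.
If $1\le j\le C-1$, Lemma \ref{lem:Kraw} gives
\[
 |P|\le\E[1-2a/C]=1-2p.
\]
If $j=0$ or $j=C$, then $P=\pm\E[\Theta_h(i)]$, because $a\equiv n\pmod2$.
For $i=0$ this is $\pm1$, which is allowed. It remains to arrange
\begin{equation}
\label{Theta}
 |\E[\Theta_h(i)]|\le1-2p,\qquad 1\le i\le Q.
\end{equation}

If $n\equiv1\pmod3$ and $n\ge7$, take $Q=h=0$.
Then $a=(n+2)/3<C/2$ and (\ref{Theta}) is vacuous, so Proposition \ref{prop:Kronecker} applies.

\subsubsection*{Large dimensions}

First give $h$ the binomial law with parameters $(Q,1/2)$, conditioned on $h\equiv n+2\pmod3$.
With $\zeta=e^{2\pi\ii/3}$, the indicator of this event is $\frac13\sum_{l=0}^2\zeta^{l(h-n-2)}$.
Before conditioning, the hexagonal blocks enter $A$ independently with probability $1/2$.
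Since $|1+\zeta|/2=1/2$ and $|1-\zeta/2|/2=\sqrt7/4<0.7$, the conditioned law satisfies
\[
 \E[\Theta_h(i)]=4^{-i}+O(0.7^Q),\quad \E[h]=\frac Q2+O(0.7^Q),\quad \E[h^2]=\frac{Q(Q+1)}4+O(0.7^Q),
\]
uniformly in $i$ and $n$.

As $p=1/3+2/(3n)$, the equations (\ref{moments}) hold up to $O(0.7^Q)$ when $n\ge2^Q$.
Make them exact by adding a signed measure of total mass zero on the three admissible values of $h$ nearest to $Q/2$.
By Lagrange interpolation, its masses are $O(Q\,0.7^Q)$, whereas the three probabilities are of order $Q^{-1/2}$.
For a sufficiently large fixed $Q$, the result is therefore a probability law with $|\E[\Theta_h(i)]|\le0.3$ for $1\le i\le Q$.
For all large $n$ we have $1-2p>0.3$ and $0\le a<C/2$. Proposition \ref{prop:Kronecker} applies again. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Let $k_n(r)=\E[\cos r\omega_1]$, where $\omega$ is uniform on $\S^{n-1}$. For this law,
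\begin{equation}
\label{sphere-moments}
 \E[(\omega^\top v)^2]=\frac{\Vert v\Vert^2}{n},\qquad \E[(\omega^\top v)^4]=\frac{\Vert v\Vert^4}{n^2\tau_n^2}.
\end{equation}
Put $r_0=\pi\sqrt n\,\tau_n=\pi\sqrt{(n+2)/3}$.

\begin{lemma}
\label{lem:Bessel}
If $n\ge5$, $0<\delta<1$, and $r\ge(1-\delta)r_0$, then $k_n(r)\le1-2\tau_n^2\cos^2(\pi\delta/2)$.
\end{lemma}

\begin{proof}
The curve $r\mapsto e^{\ii r\omega_1}$ in $L^2$ has speed $1/\sqrt n$ and curvature $1/\tau_n$.
By (\ref{Schur}), $k_n(r)\le1-2\tau_n^2\sin^2\{\pi r/(2r_0)\}$ for $r\le r_0$.
It remains to prove
\begin{equation}
\label{tail}
 k_n(r)\le1-2\tau_n^2=\frac{n-4}{3n}\qquad(r\ge r_0).
\end{equation}

For $n=5$, we have $k_5(r)=3(\sin r-r\cos r)/r^3$ and $r_0>3\pi/2$.
On $[3\pi/2,7]$, $k_5\le0$. For $r\ge7$, $|k_5(r)|\le3\sqrt{1+r^2}/r^3<1/15$. This proves (\ref{tail}) for $n=5$.

We also have $k_5>-1/9$ everywhere.
Indeed, $k_5$ is positive on $(0,\pi]$, and it is bounded below by
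\[
 -\frac3{\pi^3},\qquad -\frac{3(1+0.6r)}{r^3},\qquad -\frac{3\sqrt{1+r^2}}{r^3}
\]
on $[\pi,3\pi/2]$, $[3\pi/2,5.3]$, and $[5.3,\infty)$, respectively.
Each bound exceeds $-0.111$ on its interval.

Let $n\ge6$, so that $(n-4)/(3n)\ge1/9$.
The projection of $\omega$ to $\R^5$ is rotation invariant.
Thus $k_n(r)$ is an average of values of $k_5$, and $k_n>-1/9$.
The function $k_n$ solves $k''+(n-1)k'/r+k=0$, and decreases up to its first positive critical point $r_1$.
Together with (\ref{tail}) at $r_0$, this covers any $r\in[r_0,r_1]$.
At $r_1$ we have $k_n=-k_n''\le0$.
Since $k_n^2+k_n'^2$ is nonincreasing, $|k_n(r)|\le|k_n(r_1)|<1/9$ for $r\ge r_1$.
\end{proof}

We now transplant this wave to $X$ by a partition of unity, in the manner of the constructions of Nash and Gromov.
Take $\delta>0$ so small that $\cos(\pi\delta/2)>1-\delta/2$, and put $\tau=(1-\delta/2)\tau_n$.
It suffices to treat such $\tau$.
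Choose $\varepsilon>0$ with $(1+\varepsilon)^7(1-\delta/2)\le1$.

Fix a Riemannian metric $g$ on $X$.
Cover $X$ by finitely many small normal charts $\varphi_\alpha:U_\alpha\to\R^n$, each changing $g$-distances by a factor between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$.
Take smooth functions $\chi_\alpha\ge0$, supported in $U_\alpha$, with $\sum_\alpha\chi_\alpha^2=1$.

For any $m\ge4$, Carath\'eodory's theorem gives a finitely supported symmetric law on $\S^{n-1}$ with the same moments as the uniform law up to order $m$.
Let $G$ and $k$ be as in (\ref{G}) for this law, and set
\[
 f(x)=\bigoplus_\alpha\chi_\alpha(x)\,G\bigl(\lambda\varphi_\alpha(x)\bigr),\qquad \Vert f\Vert=1.
\]
Differentiating along a unit-speed $g$-geodesic and using (\ref{sphere-moments}), we obtain, as $\lambda\to\infty$,
\[
 \Vert f'\Vert^2=\frac{\lambda^2}n\sum_\alpha\chi_\alpha^2\Vert\varphi_\alpha'\Vert^2+O(\lambda),\qquad
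 \Vert f''\Vert^2=\frac{\lambda^4}{n^2\tau_n^2}\sum_\alpha\chi_\alpha^2\Vert\varphi_\alpha'\Vert^4+O(\lambda^3).
\]
The error terms are uniform over geodesics and over $m$. We can therefore fix $\lambda$ so that, for every $m$,
\[
 (1+\varepsilon)^{-2}\le\frac{\sqrt n}{\lambda}\Vert f'\Vert\le(1+\varepsilon)^2,\qquad \Vert f''\Vert\le\frac{(1+\varepsilon)^3\lambda^2}{n\tau_n}.
\]
The normal curvature in the direction $f'$ is at most $\Vert f''\Vert/\Vert f'\Vert^2$.
Hence $f$ is an immersion with $\kappa(f)\le(1+\varepsilon)^7/\tau_n\le1/\tau$.

Suppose that the induced distance between $x$ and $y$ is at least $\pi\tau$.
Whenever $x,y\in U_\alpha$, the vector $z_\alpha=\lambda\{\varphi_\alpha(x)-\varphi_\alpha(y)\}$ satisfies
\[
 \Vert z_\alpha\Vert\ge(1+\varepsilon)^{-3}\pi\sqrt n\,\tau\ge(1-\delta)r_0 .
\]
By Lemma \ref{lem:Bessel}, $k_n(\Vert z_\alpha\Vert)\le1-2\tau_n^2\cos^2(\pi\delta/2)<1-2\tau^2$.
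All $z_\alpha$ lie in a fixed bounded set, on which $k(z)\to k_n(\Vert z\Vert)$ uniformly as $m\to\infty$.
Choose $m$ so that $k(z_\alpha)\le1-2\tau^2$ for all such $x$, $y$, and $\alpha$.
This number is positive, and $\sum_\alpha\chi_\alpha(x)\chi_\alpha(y)\le1$. Therefore
\[
 f(x)^\top f(y)=\sum_\alpha\chi_\alpha(x)\chi_\alpha(y)k(z_\alpha)\le1-2\tau^2.
\]
Condition (c) of Proposition \ref{prop:criterion} holds, and $\tau(f)\ge\tau$.
The last assertion follows from Proposition \ref{prop:Petrunin}. \qed

\subsection{Proof of Theorem \ref{thm:three}}
\label{app:three}

\subsubsection*{The lower bound}

We use an immersion from \cite[Section 3.3]{Chodosh-Li}. With $c_b=\cos\theta_b$, its correlation function is
\[
 k=\tfrac2{11}c_1c_2+\tfrac4{11}(c_1+c_2)c_3+\tfrac1{11}(2c_3^2-1).
\]
With $U=v_1^2+v_2^2+2v_3^2$, the second and fourth moments of $\omega^\top v$ are $6U/11$ and $6U^2/11$. Thus $\kappa^2=11/6$.

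The function $k$ is affine in $c_1$ and in $c_2$, and strictly convex in $c_3$.
As in the proof of Proposition \ref{prop:Kronecker}, every component of $\{k>-1/11\}$ contains a point with all $c_b=\pm1$.
The values of $k$ at such points are $1$, $-1/11$, and $-5/11$.
So every component contains a period.
By Proposition \ref{prop:criterion}, the quotient torus has critical radius $\sqrt{6/11}$.

\subsubsection*{Compactness}

Put $\tau=\tau_3$, so that $\tau^2=5/9$.
Suppose, for a contradiction, that there are embeddings $f_i:\T^3\to\B^{N_i}$ with $t_i=\tau(f_i)\to\tau$.
Let $g_i$ be the induced metrics.

If $m$ points $u_j$ of the unit ball have mutual distances at least $2t>\sqrt2$, then
\[
 0\le\Bigl\Vert\sum_ju_j\Bigr\Vert^2\le m+m(m-1)(1-2t^2),
\]
so $m\le2t^2/(2t^2-1)$.
Take a maximal such family in $f_i(\T^3)$, with $t=t_i$.
By Proposition \ref{prop:criterion}(c), the intrinsic balls of radius $\pi t_i$ about its points cover $\T^3$.
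The diameters of the $g_i$ are therefore bounded.
Their sectional curvatures are bounded by the Gauss equation.
By (\ref{Schur}), there is no geodesic loop shorter than $\pi t_i$, so Klingenberg's lemma bounds the injectivity radii from below.

By the Cheeger--Gromov theorem \cite[Chapter 11]{Petersen}, closed manifolds of a given dimension with these three bounds have finitely many diffeomorphism types, and are precompact in the $C^{1,\alpha}$ topology.
After taking a subsequence and composing with diffeomorphisms, $g_i\to g$ in $C^{1,\alpha}$ on $\R^3/\Z^3$.
The functions $\psi_i=-\frac98\Vert f_i\Vert^2$ have bounded gradients and Hessians.
We may thus assume that $\psi_i\to\psi$ and $\tilde g_i=e^{2\psi_i}g_i\to\tilde g$ in $C^{1,\alpha}$.

\subsubsection*{The limit is flat}

The conformal factor above and the next calculation are Petrunin's \cite{Petrunin}; we retain the error terms.
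Let $H_i=\Delta_if_i$ be the mean curvature vector, and let $R_i$ and $\tilde R_i$ be the scalar curvatures of $g_i$ and $\tilde g_i$.
His form of the Gauss equation gives $R_i\ge\frac32\Vert H_i\Vert^2-\frac{15}2\kappa(f_i)^2$.
Writing $f_i^{\tan}$ for the tangential part of $f_i$, we have
\[
 e^{2\psi_i}\tilde R_i=R_i-4\Delta_i\psi_i-2|\nabla\psi_i|^2=R_i+27+9H_i^\top f_i-\tfrac{81}8\Vert f_i^{\tan}\Vert^2 .
\]
Since $H_i$ is normal, $9\Vert f_i^{\tan}\Vert^2\le\Vert H_i+3f_i\Vert^2$. Hence
\begin{equation}
\label{deficit}
 e^{2\psi_i}\tilde R_i\ge D_i-\varepsilon_i,\qquad D_i=\tfrac38\Vert H_i+3f_i\Vert^2+\tfrac{27}2(1-\Vert f_i\Vert^2)\ge0,
\end{equation}
where $\varepsilon_i=\frac{15}2(t_i^{-2}-9/5)\to0$.

Stern \cite[Theorem 1.1]{Stern} proved that a nonconstant harmonic map $u$ from a closed oriented three-manifold to $\R/\Z$, with level sets $\Sigma_\theta$, satisfies
\[
 \frac12\int\!\int_{\Sigma_\theta}\bigl(|\dd u|^{-2}|\nabla\dd u|^2+R\bigr)\,\dd\theta\le2\pi\int\chi(\Sigma_\theta)\,\dd\theta .
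\]
The closed form $*\dd u$ has nonzero integral over each component of a regular level set.
On $\T^3$, where $\pi_2=0$, no component can therefore be a sphere, and the right side is nonpositive.

Let $\eta_i$ be the $\tilde g_i$-harmonic form in the class of a coordinate form $\dd x^a$.
Stern's inequality, the coarea formula, and (\ref{deficit}) give, in the metric $\tilde g_i$,
\[
 \int_{\eta_i\ne0}\frac{|\nabla\eta_i|^2}{|\eta_i|}+\int e^{-2\psi_i}D_i|\eta_i|\le\varepsilon_i\int e^{-2\psi_i}|\eta_i| .
\]
By the Schauder estimates, a subsequence of the $\eta_i$ converges in $C^1$.
The right side then tends to zero.
The limit form is thus $\tilde g$-parallel, and it vanishes nowhere because its class is nonzero.
It follows that $\int D_i\to0$.

Since $\Vert f_i\Vert$ is 1-Lipschitz, $\Vert f_i\Vert\to1$ uniformly.
So $\psi$ is constant, and $\tilde g$ is a multiple of $g$.
The three parallel forms obtained for $a=1,2,3$ are pointwise independent.
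They integrate to a $C^2$ local diffeomorphism of $\R^3/\Z^3$ of degree one, which carries $g$ to a constant metric.
We may therefore identify $(\T^3,g)$ with a Euclidean torus $\R^3/L$.

\subsubsection*{The limiting correlation function}

By the Arzel\`a--Ascoli theorem, we may assume that $f_i(x)^\top f_i(y)\to K(x,y)$ uniformly.
The kernel $K$ is positive semidefinite, with $K(x,x)=1$.
For a $C^2$ function $\varphi$,
\[
 \int f_i(x)^\top f_i(y)\,(\Delta_i+3)\varphi(x)=\int(H_i+3f_i)(x)^\top f_i(y)\,\varphi(x)\longrightarrow0 .
\]
Taking $\varphi$ to be a character of $\R^3/L$ shows that $K(\cdot,y)$ contains only frequencies of squared length $3$.

Let $k(z)$ be the average of $K(x+z,x)$ over $x$.
Then $k(z)=\E[\cos\omega^\top z]$ for a random vector $\omega$ with $\Vert\omega\Vert^2=3$ and $\omega^\top L\subset2\pi\Z$.
Write $d=\dist(z,L)$.
Passing to the limit in (\ref{Schur}) and Proposition \ref{prop:criterion}(c), and averaging, we obtain
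\begin{equation}
\label{chord}
 4\tau^2\sin^2\min\Bigl\{\frac d{2\tau},\frac\pi2\Bigr\}\le2-2k(z)\le d^2 .
\end{equation}
Expansion at $z=0$ gives $\E[(\omega^\top z)^2]=\Vert z\Vert^2$ and $\E[(\omega^\top z)^4]\le\frac95\Vert z\Vert^4$.
The average of $(\omega^\top z)^4$ over unit vectors $z$ is $\Vert\omega\Vert^4/5=9/5$.
Hence the last inequality is an equality for all $z$.

\subsubsection*{The parity obstruction}

For $\lambda\in L\setminus\{0\}$, put
\[
 m_\lambda=\frac{\omega^\top\lambda}{2\pi}\in\Z,\qquad \ell_\lambda=\frac{\Vert\lambda\Vert^2}{(2\pi\tau)^2}.
\]
Then $\E[m_\lambda^2]=\frac59\ell_\lambda$ and $\E[m_\lambda^4]=\frac59\ell_\lambda^2$.
Since $m_\lambda^4\ge m_\lambda^2$, we have $\ell_\lambda\ge1$.
If $\lambda\notin2L$, it follows that $\dist(\lambda/2,L)\ge\pi\tau$.
By (\ref{chord}), $\E[(-1)^{m_\lambda}]=k(\lambda/2)\le-1/9$, that is,
\begin{equation}
\label{odd}
 \Pr(m_\lambda\text{ is odd})\ge5/9 .
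\end{equation}

Because $\Vert\omega\Vert=\sqrt3$, the mean of $k$ over any sphere of radius $\pi/\sqrt3$ is zero.
On the other hand, $k\le-1/9$ wherever $d\ge\pi\tau$.
Every point of $\R^3$ is therefore within $\pi/\sqrt3+\pi\tau$ of $L$.
If $\lambda$ is a shortest vector in a nonzero class of $L/2L$, then $\Vert\lambda\Vert/2=\dist(\lambda/2,L)$, and so
\[
 |m_\lambda|\le\frac{\sqrt3\,\Vert\lambda\Vert}{2\pi}\le1+\sqrt3\,\tau<3 .
\]
For integers $|m|\le2$, the indicator that $m$ is odd equals $(4m^2-m^4)/3$. For such $\lambda$, therefore,
\begin{equation}
\label{odd2}
 \Pr(m_\lambda\text{ is odd})=\tfrac59+\tfrac5{27}(\ell_\lambda-1)(3-\ell_\lambda).
\end{equation}
By (\ref{odd}), $1\le\ell_\lambda\le3$.

Every three-dimensional lattice has an obtuse superbase \cite{Conway-Sloane}: vectors $v_0,\ldots,v_3$ with sum zero and nonpositive mutual inner products, any three of which form a basis.
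Moreover, the seven vectors
\[
 v_0,\quad v_1,\quad v_2,\quad v_3,\quad v_0+v_1,\quad v_0+v_2,\quad v_0+v_3
\]
are shortest representatives of the seven nonzero classes of $L/2L$.

For each value of $\omega$, the map $\lambda\mapsto m_\lambda\bmod2$ is linear on $L/2L$.
It is nonzero on at most four classes, so the seven probabilities in (\ref{odd2}) sum to at most $4$.
Since $\dist(\ell,\{1,3\})\le(\ell-1)(3-\ell)$ on $[1,3]$, summation over the seven vectors gives
\begin{equation}
\label{near-odd}
 \sum_\lambda\dist(\ell_\lambda,\{1,3\})\le\frac{27}5\Bigl(4-\frac{35}9\Bigr)=\frac35 .
\end{equation}
However, $v_0+v_1+v_2+v_3=0$ implies
\[
 \ell_{v_0}+\ell_{v_1}+\ell_{v_2}+\ell_{v_3}-\ell_{v_0+v_1}-\ell_{v_0+v_2}-\ell_{v_0+v_3}=0 .
\]
By (\ref{near-odd}), the left side is within $3/5$ of a signed sum of seven odd integers.
Such a sum is odd, which is a contradiction.
With Proposition \ref{prop:Petrunin}, this proves $\tau^*(\T^3)<\tau_3$. \qed

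\end{document}
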